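\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}

\begin{document}

\title{Existence and large deviations of Lyapunov exponents for cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tisseur defined the average Lyapunov exponents of a cellular automaton as lower limits, and asked whether the sequences involved can fail to converge. We show that they can, for a reversible automaton and an invariant, shift-ergodic measure. Our main result is a limit theorem which nevertheless holds for every onto automaton with the uniform measure, and more generally for every invariant Gibbs measure. There is a speed which perturbations exceed with exponentially small probability, and approach at every time with probability bounded below. It is the almost sure limit of the largest speed seen in any window of intermediate size, and it is the infimum of explicit finite-time quantities. For Bernoulli measures we prove a version in every dimension. We deduce that an automaton whose perturbations drift away from the origin is exponentially mixing, and that almost all reversible partitioned automata with two neighbours are isomorphic to Bernoulli shifts.
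\end{abstract}

\section{Introduction}

A cellular automaton $F$ updates all the sites of a lattice with one local rule. If a configuration is modified on a half-line, the modification invades the other half-line at a bounded speed. Wolfram \cite{Wo} proposed to regard this speed as a Lyapunov exponent, in order to study automata as one studies smooth systems. The smooth theory begins with Oseledets' theorem, which says that the exponents exist. It then compares them with the entropy, and derives ergodic properties from their non-vanishing.

For automata, the comparison with entropy came first. Shereshevsky \cite{Sh1} defined exponents $\lambda^\pm_\mu$ by maximizing the speed over the whole shift orbit of a configuration, and proved an analogue of Ruelle's inequality. Tisseur \cite{Ti} showed that for a shift-ergodic measure $\mu$ these numbers depend only on the support of $\mu$. He considered instead the largest distance $I_n^+(x)$ from which a perturbation on the left can reach the origin within $n$ steps, and sharpened the inequality by means of
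\[
I^+_\mu=\liminf_{n\to\infty}\frac{I^+_{n;\mu}}n,\qquad I^+_{n;\mu}=\int I_n^+\,d\mu ,
\]
and of its mirror image $I^-_\mu$. He asked whether $I^\pm_{n;\mu}/n$ can fail to converge. Later work introduced directional exponents \cite{CoK}, gave a sensitive automaton with vanishing exponents \cite{BT}, and computed the exponents of multiplication automata \cite{Ko}. We know of no general limit theorem for the speed along typical configurations, even for the uniform measure. (The large deviations in \cite{BG} concern a different quantity, the number of defect paths.)

\medskip
\emph{The difficulty is that propagation is subadditive only along the moving front of the perturbation. The configuration seen from this front need not have law $\mu$, so Kingman's theorem does not apply. The front might follow rare fast channels, and a deterministic rule supplies no fresh randomness to interrupt them.}
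\medskip

This does happen. {\bf Theorem \ref{counter}} answers Tisseur's question with a reversible automaton on a full shift and an invariant, shift-ergodic measure for which $I^+_{n;\mu}/n$ diverges, and $I_n^+(x)/n$ diverges almost everywhere.

Our main result, {\bf Theorem \ref{main}}, controls these channels for \emph{every} rule when the invariant measure is Bernoulli, mixing Markov or Gibbs. It covers all onto automata of a full shift with the uniform measure. It provides a number $\gamma^+$ such that, almost everywhere,
\begin{equation}\label{intro}
\gamma^+=\lim_{n\to\infty}\frac1n\max_{|i|\le L_n}I_n^+(\sigma^ix)=\limsup_{n\to\infty}\frac{I_n^+(x)}n
\end{equation}
whenever $L_n$ grows faster than $n\log n$ and subexponentially. Tisseur's definition corresponds to $L_n=0$ and Shereshevsky's to $L_n=\infty$. A speed above $\gamma^++\epsilon$ has exponentially small probability. A speed above $\gamma^+-\epsilon$ has probability at least a constant times $\epsilon$, at every time $n$. By {\bf Proposition \ref{limit}}, $\gamma^+$ is the infimum of explicit finite-time quantities, as it would be in a subadditive theorem.

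In particular, if the lower limit $I^+_\mu$ vanishes, then the speed tends to zero almost everywhere ({\bf Corollary \ref{zero}}). Also, measures of almost maximal entropy cannot have exponents much larger than $\gamma^+$ ({\bf Corollary \ref{usc}}). {\bf Theorem \ref{maind}} is a limit theorem of the same kind in every dimension.

{\bf Theorem \ref{mixing}} passes from exponents to ergodic properties: if perturbations recede almost surely at positive speed, the automaton is exponentially mixing of all orders and Kolmogorov. Unlike the classical criteria of \cite{Sh2,Kl}, this needs no permutativity. It applies to almost all reversible partitioned automata with two neighbours, which turn out to be Bernoulli ({\bf Proposition \ref{typical}}).

The proofs rest on one idea. Whenever the front meets a block where it would be too fast, we give that whole block to the perturbation. The later evolution ahead of the front does not depend on the block, so successive accidents behave as if they were independent. In higher dimensions we combine this with a resampling argument inspired by Moser and Tardos \cite{MT} and a standard count of space-time paths.

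One point is left open. For the uniform measure, we do not prove that $I^+_{n;\mu}/n$ itself converges when $\gamma^+>0$.

We treat only exponents with the sign $+$. The others are obtained by reflection.

\section{Preliminaries}

\subsection{Symbolic systems and cellular automata}

Let $A$ be a finite alphabet and $\sigma$ the shift of $A^\ZZ$, $(\sigma x)_i=x_{i+1}$. Let $X\subset A^\ZZ$ be a subshift of finite type. A cellular automaton is a continuous map $F\colon X\to X$ commuting with $\sigma$. It is reversible if it is bijective. We fix an integer $r\ge1$ such that $F(x)_i$ depends only on $x_{i-r},\dots,x_{i+r}$ and $X$ is defined by forbidden words of length $r+1$. For a set $J$ of sites, $\cB_J$ is the sigma-algebra generated by the coordinates in $J$.

A sequence of integers $(L_n)$ is \emph{intermediate} if $L_n/(n\log n)\to\infty$ and $(\log L_n)/n\to0$. An example is $L_n=n^2$.

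\subsection{Measures}

A Bernoulli measure is a product of identical distributions on $A$.

\begin{defi}
A shift-invariant probability measure $\mu$ on $X$ is \emph{quasi-Bernoulli} if there are $K\ge1$ and an integer $g\ge0$ such that, for all $E\in\cB_{(-\infty,0)}$ and $E'\in\cB_{[0,\infty)}$,
\begin{align}
\mu(E\cap E')&\le K\mu(E)\mu(E'),\label{Q1}\\
\mu(E\cap\sigma^{-g}E')&\ge K^{-1}\mu(E)\mu(E').\label{Q2}
\end{align}
\end{defi}

Such a measure is shift-ergodic, by \eqref{Q2}. Bernoulli measures are quasi-Bernoulli with $K=1$ and $g=0$. So are, with other constants, mixing Markov measures and Gibbs measures of H\"older potentials on a mixing $X$ \cite{Bo}. If $X$ is mixing, every onto automaton preserves the Parry measure \cite{CP}, which is the uniform measure when $X=A^\ZZ$.

We use the following classical facts. Weak Bernoulli processes, and in particular mixing finite Markov chains, are isomorphic to Bernoulli shifts \cite{FO}. Factors and increasing limits of systems isomorphic to Bernoulli shifts have the same property, infinite entropy being allowed \cite{Or}. A finite-valued process with trivial tail is Kolmogorov, and so is an increasing limit of Kolmogorov systems \cite{Ro}.

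\section{Lyapunov exponents with a quasi-Bernoulli measure}

\subsection{The propagation maps}

Put $W_s^+(x)=\{y\in X: y_i=x_i\text{ for all }i\ge s\}$. Tisseur's map is
\[
I_n^+(x)=\min\{s\ge0: F^i(W^+_{-s}(x))\subset W_0^+(F^ix)\text{ for }1\le i\le n\}.
\]
It is at most $rn$. We also need the position of the front at time $n$, which may be negative:
\[
R_n(x)=\min\{s\in\ZZ,\ s\ge-rn: F^n(W_0^+(x))\subset W_s^+(F^nx)\}.
\]

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] $|R_n|\le rn$ and $R_{n+j}\le R_n+rj$. For $n\ge1$, $R_n(x)$ depends only on $x_0,\dots,x_{2rn-1}$.
\item[(b)] For an integer $s\ge0$, one has $I_n^+(x)>s$ if and only if $R_i(\sigma^{-s}x)>s$ for some $1\le i\le n$. This event depends on $2rn$ consecutive coordinates.
\item[(c)] For any shift-ergodic measure, the upper and lower limits of $I_n^+/n$ are constant almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
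The inequalities in (a) hold because a difference moves at most $r$ sites per step. The points $F^ny$, $y\in W_0^+(x)$, all agree on $[rn,\infty)$, and their other coordinates depend only on $y$ on $(-\infty,2rn)$. The possible left halves of $y$ depend only on $x_0,\dots,x_{r-1}$. This proves (a).

The inclusions defining $I_n^+$ remain true when $s$ increases. Translating them by $s$ gives (b).

The definition also gives $I_n^+(\sigma x)\le I_n^+(x)+1$. So each limit in (c) is a bounded function $\phi$ with $\phi\circ\sigma\le\phi$, and ergodicity makes it constant.
\end{proof}

\subsection{A front which jumps over its accidents}

In this subsection $\mu$ is quasi-Bernoulli and $F$-invariant.

\begin{lem}\label{jump}
Let $m\ge1$ and $s$ be integers with $|s|\le rm$. Suppose that $\delta=K\mu(R_m>s)\le1/6$. Then for all $k\ge0$,
\[
\int\exp\Big(\frac{R_{km}-ks}{2rm}\Big)\,d\mu\le e^{6\delta k}.
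\]
\end{lem}

\begin{proof}
We may assume $k\ge1$. Let $B=\{R_m>s\}$, which belongs to $\cB_{[0,2rm)}$. Define $T\colon X\to X$ by
\[
Tx=\sigma^{2rm}x\quad\text{if }x\in B,\qquad Tx=\sigma^sF^mx\quad\text{if }x\notin B.
\]
The \emph{itinerary} of $x$ is the binary sequence $(1_B(T^jx))_{j\ge0}$. In both cases,
\begin{equation}\label{half}
y\in W_0^+(x)\ \Longrightarrow\ 1_B(y)=1_B(x)\ \text{ and }\ Ty\in W_0^+(Tx).
\end{equation}
For a binary word $w$, let $E_w$ be the clopen set of points whose itinerary begins with $w$. By \eqref{half}, $E_w\in\cB_{[0,\infty)}$. Hence \eqref{Q1} and the invariance of $\mu$ give
\[
\mu(E_{1w})=\mu(B\cap\sigma^{-2rm}E_w)\le\delta\mu(E_w),\qquad
\mu(E_{0w})\le\mu\big((\sigma^sF^m)^{-1}E_w\big)=\mu(E_w).
\]
So $\mu(E_w)\le\delta^b$ if $w$ contains $b$ ones.

Let $N(x)$ be the number of ones before the $k$-th zero of the itinerary. If $N(x)\ge b\ge1$, the itinerary has a prefix which ends with its $b$-th one and contains fewer than $k$ zeros. There are $\binom{b+k-1}b$ such words, so $\mu(N\ge b)\le\binom{b+k-1}b\delta^b$. Thus $N$ is finite almost everywhere, and since $e\delta\le1/2$,
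\[
\int e^N d\mu\le\sum_{b\ge0}\binom{b+k-1}b(e\delta)^b=(1-e\delta)^{-k}\le e^{2e\delta k}\le e^{6\delta k}.
\]

Finally, let $N=N(x)$ and $a=ks+2rmN$. All the points $y\in W_0^+(x)$ have the same itinerary, so they satisfy $T^{k+N}y=\sigma^aF^{km}y$. By \eqref{half}, $F^{km}y\in W_a^+(F^{km}x)$. Therefore $R_{km}(x)\le ks+2rmN(x)$.
\end{proof}

\subsection{A finite-time formula}

\begin{defi}
Set
\[
\chi_m=\min_{s\in\ZZ,\ |s|\le rm}\Big(\frac sm+12Kr\,\mu(R_m>s)\Big),\qquad
\chi^+=\inf_{m\ge1}\chi_m,\qquad\gamma^+=\max(\chi^+,0).
\]
\end{defi}

Clearly $\chi_m\ge-r$, and the choice $s=rm$ shows that $\chi_m\le r$. For the uniform measure, $\chi_m$ is a rational number which can be computed from the rule.

\begin{pro}\label{tail}
For all $m,n\ge1$ and all real $y$,
\[
\mu\big(R_n\ge n\chi_m+2rm(1+y)\big)\le e^{-y}.
\]
\end{pro}

\begin{proof}
Let $s$ attain the minimum and let $\delta=K\mu(R_m>s)$. Then $\chi_m=s/m+12r\delta\le r$, which forces $\delta\le1/6$. Write $n=km+j$ with $0\le j<m$. Since $R_n\le R_{km}+rj$ and $\chi_m\ge-r$,
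\[
\frac{R_n-n\chi_m}{2rm}-1\le\frac{R_{km}-ks}{2rm}-6\delta k .
\]
Apply Lemma \ref{jump} and Markov's inequality.
\end{proof}

\begin{pro}\label{limit}
The sequence $(\chi_n)$ converges to its infimum $\chi^+$. For $\epsilon>0$, the measure $\mu(R_n>(\chi^++\epsilon)n)$ decays exponentially. For every $n\ge1$ and $0<\epsilon\le r$,
\begin{equation}\label{lower}
\mu\big(R_n>(\chi^+-\epsilon)n\big)\ge\frac{\epsilon}{12Kr}.
\end{equation}
\end{pro}

\begin{proof}
The exponential decay follows from Proposition \ref{tail}, with $m$ such that $\chi_m<\chi^++\epsilon$. Taking $s=\min(rn,\lceil(\chi^++\epsilon)n\rceil)$ in the definition of $\chi_n$, we deduce $\limsup\chi_n\le\chi^++\epsilon$. So $\chi_n\to\chi^+$.

Now take $s=\lfloor(\chi^+-\epsilon)n\rfloor$. The event in \eqref{lower} is $\{R_n>s\}$. If $s<-rn$ it has measure $1$. Otherwise
$\chi^+\le\chi_n\le\chi^+-\epsilon+12Kr\,\mu(R_n>s)$.
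\end{proof}

\section{Resampling in any dimension}\label{dim}

In this section $F$ is a cellular automaton on $A^{\ZZ^d}$, of radius $r\ge1$ for the supremum norm $\|\cdot\|$, and $\mu$ is an $F$-invariant Bernoulli measure. We write $(\sigma^zx)_w=x_{w+z}$. We say that \emph{$x$ on $J$ determines} $F^n(x)_z$ if $F^n(y)_z=F^n(x)_z$ for all $y$ equal to $x$ on $J$. Only the sites of $J$ within distance $rn$ of $z$ matter.

Fix $u\in\RR^d$ with $\sum_i|u_i|=1$, so that $|u\cdot z|\le\|z\|$. Let $R_n^u(x)$ be the least real $s\ge-rn$ such that $x$ on $\{z:u\cdot z\ge-s\}$ determines $F^n(x)_0$. It is at most $rn$ and depends only on the sites $\|z\|\le rn$. Put
\[
M_n(x)=\max_{\|z\|\le n}R_n^u(\sigma^zx),
\]
\[
\chi(F,u)=\inf\{v\ge-r:\ \mu(R_n^u>vn)\text{ decays exponentially in }n\}.
\]

\begin{pro}\label{criterion}
For every $\eta\in(0,1]$ there is $\delta=\delta(d,r,\eta)>0$ with the following property. If $|v|\le r$ and $\mu(M_m>vm)\le\delta$ for one integer $m\ge1/\eta$, then $\chi(F,u)\le v+5\eta$.
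\end{pro}

\begin{proof}
Tile $\ZZ^d$ by cubes of side $\lfloor\eta m\rfloor\ge\eta m/2$. Choose a site $z_Q$ in each cube $Q$, and define the \emph{window} of $Q$ by
\[
V_Q=\{z:\dist(z,Q)\le rm,\ u\cdot z\ge u\cdot z_Q-(v+\eta)m\}.
\]
Call $Q$ \emph{bad for $x$} if $x$ on $V_Q$ does not determine $F^m(x)$ on $Q$. This event depends only on $x$ on $V_Q$. It implies $M_m(\sigma^{z_Q}x)>vm$, so its measure is at most $\delta$.

\smallskip\noindent
\emph{Step 1: enlarging the perturbation.} Fix $k\ge1$ and put $s=(v+4\eta)km$. Let $\Delta_j$ be the ball of centre $0$ and radius $(k-j)(r+1)m$. For $0\le j<k$, let $\mathcal Q_j$ be the finite set of cubes meeting $\Delta_{j+1}$. The $rm$-neighbourhood of such a cube lies in $\Delta_j$.

Given $x$, we construct sets $D_0,\dots,D_k$, starting from $D_0=\{z\in\Delta_0:u\cdot z<-s\}$. At stage $j$, begin with $D=D_j$. Look for a cube $Q\in\mathcal Q_j$, not yet selected at this stage, such that
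\[
Q\text{ is bad for }F^{jm}x,\qquad\dist(Q,D)\le rm,\qquad V_Q\cap D=\emptyset.
\]
If there is one, take the first in some fixed order, \emph{select} the pair $(Q,j)$, add $V_Q$ to $D$, and repeat. Call $D_j'$ the final set $D$. A pair $(Q,j)$ with $Q\in\mathcal Q_j$ is \emph{active} if it is selected or if $V_Q$ meets $D_j'$. Let $D_{j+1}$ be the union of the cubes active at stage $j$. Then, for any configuration $y$,
\begin{equation}\label{agree}
y=F^{jm}x\text{ on }\Delta_j\setminus D_j'\ \Longrightarrow\ F^my=F^{(j+1)m}x\text{ on }\Delta_{j+1}\setminus D_{j+1}.
\end{equation}
Indeed, an inactive cube either lies at distance more than $rm$ from $D_j'$, or is not bad and has a window disjoint from $D_j'$. By induction, $0\notin D_k$ implies $R^u_{km}(x)\le s$.

\smallskip\noindent
\emph{Step 2: for any fixed set $S$ of pairs,}
\begin{equation}\label{product}
\mu(\text{all the pairs of $S$ are selected})\le\delta^{\#S}.
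\end{equation}
We may assume that the windows of the pairs of $S$ at any one stage $j$ are disjoint, since otherwise the event is empty. Let $U_j$ be their union. Let $x,\xi^0,\xi^1,\dots$ be independent with law $\mu$. Put $y^0=x$. Obtain $\tilde y^j$ from $y^j$ by replacing its values on $U_j$ with those of $\xi^j$, and put $y^{j+1}=F^m\tilde y^j$. Let $Z_j$ be the restriction of $y^j$ to $U_j$.

Suppose that $y^j$ has law $\mu$ and is independent of $(Z_0,\dots,Z_{j-1})$. As $\mu$ is a product measure, $\tilde y^j$ has law $\mu$ and is independent of $(Z_0,\dots,Z_j)$. As $\mu$ is invariant, the same holds for $y^{j+1}$. By induction, the events ``$Q$ is bad for $y^j$'', for $(Q,j)\in S$, are independent, each of probability at most $\delta$.

If all the pairs of $S$ are selected for $x$, then $U_j\subset\Delta_j\cap(D_j'\setminus D_j)$ for every $j$. By \eqref{agree} and induction, $y^j=F^{jm}x$ on $\Delta_j\setminus D_j$, hence on $U_j$. So all these independent events occur, which proves \eqref{product}.

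\smallskip\noindent
\emph{Step 3: a chain with many selected pairs.} Attach to each active pair $(Q,j)$ a site $w$ with $\dist(w,Q)\le rm$. If the pair is selected, take $w$ in the set $D$ as it was just before the selection. Otherwise take $w\in V_Q\cap D_j'$. Define the \emph{parent} of $(Q,j)$ as follows.
\begin{itemize}
\item If $w\notin D_j$, it is the selected pair $(Q',j)$ with $w\in V_{Q'}$.
\item If $w\in D_j$ and $j\ge1$, it is the active pair $(Q',j-1)$ with $w\in Q'$.
\item If $w\in D_0$ and $j=0$, there is no parent.
\end{itemize}
Suppose $0\in D_k$. Start from the cube containing $0$ at stage $k-1$ and follow the parents. Within a stage the selection times decrease, so we obtain distinct pairs $P_1,\dots,P_N$, the last of which has its site $w$ in $D_0$. If $b$ of them are selected, then $k\le N\le k+b$, because a parent at the same stage is always selected.

Let $h_i=u\cdot z_Q$, where $Q$ is the cube of $P_i$, and let $h_{N+1}=u\cdot w<-s$. We have $h_1\ge-\eta m$, and $h_i-h_{i+1}\le(2r+2)m$ for all $i$. If neither $P_i$ nor its parent (when it has one) is selected, the definition of the window gives $h_i-h_{i+1}\le(v+2\eta)m$. There are at most $2b$ other indices. Hence
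\[
s-\eta m\le N(v+2\eta)m+2b(3r+2)m\le k(v+2\eta)m+13rbm,
\]
and so $b\ge\eta k/(13r)$.

\smallskip\noindent
\emph{Step 4: counting.} Consecutive cubes of a chain are within distance $2rm$. So there are at most $C^{k+b}$ chains of length at most $k+b$ with a marked subset, where $C=C(d,r,\eta)\ge1$. By \eqref{product},
\[
\mu(R^u_{km}>s)\le\sum_{b\ge\eta k/(13r)}C^{k+b}\delta^b\le2e^{-k},
\]
provided $\delta$ is small enough in terms of $d,r,\eta$.

For general $n$, let $k=\lfloor n/m\rfloor$. The value $F^n(x)_0$ is a function of the values $F^{km}(x)_z$ with $\|z\|\le rm$. For large $n$ we have $s+rm\le(v+5\eta)n$, and therefore
$\mu(R_n^u>(v+5\eta)n)\le2(2rm+1)^de^{-k}$.
\end{proof}

\section{Main results}

We first return to dimension one.

\begin{thm}\label{main}
Let $F$ be a cellular automaton on a subshift of finite type, and $\mu$ an $F$-invariant quasi-Bernoulli measure.
\begin{enumerate}
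\item[(i)] For every $\epsilon>0$ there are $C,c>0$ such that, for all $n$,
\[
\mu\big(I_n^+>(\gamma^++\epsilon)n\big)\le Ce^{-cn}.
\]
\item[(ii)] For every $n\ge1$ and $0<\epsilon\le\gamma^+$,
\[
\mu\big(I_n^+>(\gamma^+-\epsilon)n\big)\ge\frac\epsilon{12Kr}.
\]
\item[(iii)] For every intermediate sequence $(L_n)$, the equalities \eqref{intro} hold for $\mu$-almost every $x$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose $m$ with $\chi_m\le\gamma^++\epsilon/2$. As $\gamma^+\ge0$, we have $i\chi_m\le(\gamma^++\epsilon/2)n$ for all $i\le n$. By Lemma \ref{basic}(b) and Proposition \ref{tail}, the measure is at most
\[
\sum_{i=1}^n\mu\big(R_i\ge i\chi_m+\epsilon n/2\big)\le n\exp\Big(1-\frac{\epsilon n}{4rm}\Big).
\]

(ii) Here $\gamma^+=\chi^+$. Lemma \ref{basic}(b) gives $\mu(I_n^+>s)\ge\mu(R_n>s)$ for integers $s\ge0$, and we apply \eqref{lower}.

(iii) Since $(L_n)$ is subexponential, (i) and the Borel--Cantelli lemma show that both sequences in \eqref{intro} have upper limit at most $\gamma^+$. This is enough if $\gamma^+=0$.

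Otherwise fix $0<\epsilon\le\gamma^+$, and put $E_n=\{I_n^+>(\gamma^+-\epsilon)n\}$ and $\theta=\epsilon/(12Kr)$. By (ii), the points which lie in infinitely many $E_n$ form a set of measure at least $\theta$. By Lemma \ref{basic}(c), $\limsup I_n^+/n\ge\gamma^+-\epsilon$ almost everywhere.

The event $E_n$ depends on $2rn$ consecutive coordinates. Apply \eqref{Q2} successively to its translates by multiples of $2rn+g$. This gives
\[
\mu\{x:\sigma^ix\notin E_n\text{ for all }|i|\le L_n\}\le(1-\theta/K)^{\lfloor L_n/(2rn+g)\rfloor}.
\]
The right side is summable because $L_n/(n\log n)\to\infty$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{rem}
By (iii), $\gamma^+$ does not depend on the choice of $r$ and $K$. The same proof applies to Shereshevsky's map in the form used in \cite{Ti}, which is $\tilde\Lambda^+_n=\max(0,R_1,\dots,R_n)$. In particular $\gamma^+\le\lambda^+_\mu$.
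\end{rem}

\begin{cor}\label{zero}
Under the same hypotheses,
\[
\frac{(\gamma^+)^2}{24Kr}\le\inf_{n\ge1}\frac{I^+_{n;\mu}}n\le I^+_\mu\le\limsup_{n\to\infty}\frac{I^+_{n;\mu}}n\le\gamma^+ .
\]
Hence if $I^+_\mu=0$, then $I_n^+/n\to0$ almost everywhere and in mean, and $\mu(I_n^+>\epsilon n)$ decays exponentially for every $\epsilon>0$.
\end{cor}

\begin{proof}
For the first inequality, integrate (ii) over $\epsilon\in(0,\gamma^+]$. The last follows from (i) and $I_n^+\le rn$.
\end{proof}

The next corollary recalls the continuity of exponents along measures of almost maximal entropy, proved for smooth surface diffeomorphisms in \cite{BCS}.

\begin{cor}\label{usc}
Let $F$ be an onto automaton of $A^\ZZ$, and $\gamma^+$ its exponent for the uniform measure. For every $\epsilon>0$ there is $\eta>0$ such that every shift-invariant measure $\nu$ with $h_\nu(\sigma)\ge\log\#A-\eta$ satisfies $\limsup I^+_{n;\nu}/n\le\gamma^++\epsilon$.
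\end{cor}

\begin{proof}
By (i), the set $E_n=\{I_n^+>(\gamma^++\epsilon/2)n\}$ is a union of at most $Ce^{-cn}(\#A)^{2rn}$ cylinders on one interval of length $2rn$. The $\nu$-entropy of the coordinates in this interval is at least $2rn\,h_\nu(\sigma)$. Conditioning on whether $E_n$ occurs, we get
\[
2rn\,h_\nu(\sigma)\le\log2+2rn\log\#A-\nu(E_n)(cn-\log C).
\]
So $\limsup\nu(E_n)\le2r\eta/c$. As $I_n^+\le rn$, it suffices to take $\eta=c\epsilon/(4r^2)$.
\end{proof}

We now use the notation of Section \ref{dim}.

\begin{thm}\label{maind}
Let $F$ be a cellular automaton on $A^{\ZZ^d}$ which preserves a Bernoulli measure $\mu$. For every direction $u$ and every intermediate sequence $(L_n)$, almost everywhere,
\[
\lim_{n\to\infty}\frac1n\max_{\|z\|\le L_n}R_n^u(\sigma^zx)=\chi(F,u).
\]
Thus the limit exists, and larger speeds have exponentially small probability.
\end{thm}

\begin{proof}
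The upper bound follows from the definition of $\chi(F,u)$ and the Borel--Cantelli lemma. The lower bound is trivial if $\chi(F,u)=-r$. Otherwise let $-r\le v<\chi(F,u)$ and choose $\eta\in(0,1]$ with $v+5\eta<\chi(F,u)$. By Proposition \ref{criterion}, $\mu(M_n>vn)>\delta$ for \emph{all} $n\ge1/\eta$. The function $M_n$ depends on a ball of radius $(r+1)n$, so its translates by multiples of $(2r+3)n$ along an axis are independent. The probability that the maximum is at most $vn$ is therefore at most $(1-\delta)^{\lfloor(L_n-n)/((2r+3)n)\rfloor}$, which is summable.
\end{proof}

\subsection*{Ergodic properties}

A function is \emph{local} if it depends on finitely many coordinates.

\begin{thm}\label{mixing}
Let $F$ be a cellular automaton on $A^{\ZZ^d}$ which preserves a Bernoulli measure $\mu$. Suppose that the almost sure limit $\chi(F,u)$ is negative for some $u$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for any local functions $f_0,\dots,f_k$, there is $C$ with
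\[
\Big|\int\prod_{i=0}^kf_i\circ F^{n_i}\,d\mu-\prod_{i=0}^k\int f_i\,d\mu\Big|\le Ce^{-c\min_i(n_{i+1}-n_i)}
\]
for all $0\le n_0<\dots<n_k$.
\item[(b)] The natural extension of $(F,\mu)$ is a Kolmogorov system.
\item[(c)] If moreover $F$ is reversible and $\chi(F^{-1},-u)<0$, then $(F,\mu)$ is isomorphic to a Bernoulli shift.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\epsilon>0$ with $\chi(F,u)<-2\epsilon$, and put $H_n=\{z:u\cdot z>\epsilon n\}$. Let $\mathcal P_\rho$ be the partition according to the sites $\|z\|\le\rho$. Let $Y_n(x)$ be the sequence of atoms of $\mathcal P_\rho$ containing $F^tx$, $t\ge n$. Let $G_n$ be the event that $x$ on $H_n$ determines $Y_n(x)$.

If $\epsilon n>\rho$, then $G_n$ holds as soon as $R^u_t(\sigma^zx)\le-2\epsilon t$ for all $t\ge n$ and $\|z\|\le\rho$. So $\mu(G_n^c)\le C_\rho e^{-cn}$, where $c>0$ does not depend on $\rho$. Define $\tilde Y_n$ to be $Y_n$ on $G_n$ and a constant elsewhere. Then
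\begin{equation}\label{approx}
\tilde Y_n\text{ is $\cB_{H_n}$-measurable,}\qquad\mu(\tilde Y_n\ne Y_n)\le C_\rho e^{-cn}.
\end{equation}

(a) We may assume $n_0=0$. Take $\rho$ so large that all the $f_i$ are $\mathcal P_\rho$-measurable. The product $h=\prod_{i\ge1}f_i\circ F^{n_i}$ is a bounded function of $Y_{n_1}$, and $f_0$ is independent of $\cB_{H_{n_1}}$ once $\epsilon n_1>\rho$. By \eqref{approx}, $\int f_0h\,d\mu=\int f_0\,d\mu\int h\,d\mu+O(e^{-cn_1})$. Conclude by induction on $k$.

(b) By \eqref{approx}, a tail event of the process $(F,\mathcal P_\rho)$ is independent of every cylinder, so it is trivial. These processes are thus Kolmogorov, and they increase to the natural extension as $\rho\to\infty$.

(c) Decrease $\epsilon$ so that also $\chi(F^{-1},-u)<-2\epsilon$. Then the sequence of atoms visited at times $t\le-n$ coincides, outside an exponentially small set, with a $\cB_{-H_n}$-measurable variable. This variable is independent of $\tilde Y_n$, because $H_n$ and $-H_n$ are disjoint. So the joint law of the past before $-n$ and the future after $n$ is exponentially close, in total variation, to the product of their laws. Each $\mathcal P_\rho$ is therefore weak Bernoulli, and we let $\rho\to\infty$.
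\end{proof}

\begin{cor}\label{directions}
Let $F$ preserve a Bernoulli measure $\mu$ on $A^\ZZ$, and let $a\in\ZZ$ and $b\ge1$ satisfy $a/b>\chi^+$. Then $\chi(\sigma^aF^b,1)<0$, so $\sigma^aF^b$ has properties (a) and (b). If $I^+_\mu=0$, this applies to all $a,b\ge1$.
\end{cor}

\begin{proof}
Let $0<\epsilon<\min(1,a-b\chi^+)$ and $j=\lceil\epsilon n\rceil$. If $R_{bn}(\sigma^jx)\le an-j$, then $x$ on $[j,\infty)$ determines $F^{bn}(x)_{an}$. By Proposition \ref{limit} this fails with exponentially small probability. The last assertion follows from Corollary \ref{zero}.
\end{proof}

In particular, one inequality $\chi_m<0$ proves that $F$ is exponentially mixing.

\section{Examples}

The first example applies Theorem \ref{mixing} to a typical rule. The second answers Tisseur's question.

\subsection{Reversible partitioned automata}

Let $\Sigma$ have $q$ elements, let $A=\Sigma\times\Sigma$, and write $x_i=(a_i,b_i)$. A permutation $\pi=(\pi_1,\pi_2)$ of $A$ defines a reversible automaton
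\[
F_\pi(x)_i=\pi(a_i,b_{i+1}).
\]
Let $\mu$ be the uniform measure. Call $\pi$ \emph{synchronizing} if some composition of the maps $a\mapsto\pi_1(a,b)$, $b\in\Sigma$, is constant. The corresponding sequence of letters $b$ is a \emph{reset word}.

\begin{pro}\label{typical}
If $\pi$ and $\pi^{-1}$ are synchronizing, then $(F_\pi,\mu)$ is exponentially mixing of all orders and isomorphic to a Bernoulli shift. The proportion of such permutations tends to $1$ as $q\to\infty$.
\end{pro}

\begin{proof}
Write $F_\pi^t(x)_i=(a_i(t),b_i(t))$. The sites $i\ge0$ evolve autonomously. Their state at time $t+1$ is independent of $b_0(t)$ and determines all later values of $b_0$. So the letters $b_0(t)$ are independent and uniform.

If $b_0(0),\dots,b_0(m-2)$ contains a reset word, then $a_{-1}(m-1)$ does not depend on the negative coordinates of $x$, and $R_m(x)\le-1$. Hence there are $C,c>0$ with
\[
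\chi_m\le-\frac1m+Ce^{-cm},
\]
which is negative for large $m$. By Corollary \ref{directions}, $\chi(F_\pi,1)<0$. Up to renaming the letters by $\pi$, the inverse of $F_\pi$ is the mirror image of $F_{\pi^{-1}}$. So $\chi(F_\pi^{-1},-1)<0$, and Theorem \ref{mixing} applies.

Two independent uniformly random maps of a set with $q$ elements have a constant composition with probability tending to $1$ \cite{Be}. Fix two letters $b,b'$ and take $\pi$ uniformly at random. Revealing $2q$ values of $\pi$ one at a time, we see that $(\pi_1(\cdot,b),\pi_1(\cdot,b'))$ equals any given pair of maps with probability at most $(q/(q^2-2q))^{2q}=O(q^{-2q})$. So $\pi$ is synchronizing with probability tending to $1$. The same holds for $\pi^{-1}$, which has the same law.
\end{proof}

\begin{rem}
The drift here is not uniform in $x$. If one of the maps $\pi_1(\cdot,b)$ has two periodic points, which is the case for most $\pi$, then the input $bb\cdots b$ never resets, and $\max_xR_n(x)=0$ for all $n$. An exponent obtained by maximizing over all configurations does not detect the drift.
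\end{rem}

\subsection{An automaton whose average exponent does not converge}

\begin{thm}\label{counter}
There are a reversible automaton $F$ of radius $1$ on a full shift, and a measure $\mu$ invariant under $F$ and $\sigma$, such that $(\sigma,\mu)$ is isomorphic to a Bernoulli shift and
\[
\liminf_{n\to\infty}\frac{I^+_{n;\mu}}n<\frac1{12}\le\limsup_{n\to\infty}\frac{I^+_{n;\mu}}n .
\]
Moreover $\liminf I_n^+/n=0$ and $\limsup I_n^+/n\ge1/2$ almost everywhere.
\end{thm}

The measure will contain walls and fast channels at all scales, each prevailing over the smaller ones of the other kind. Alternating scales produce the stationary walks without asymptotic direction of Chaika and Krishnan \cite{CK}. Here we must also prevent a perturbation from creating its own channel, so the channels are controlled entirely from the right. To compare scales locally we use the last non-zero $p$-adic digits of linear forms, a device borrowed from Greenfeld and Tao \cite{GT}.

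Let $p=1297$, a prime larger than $36^2$. For a non-zero $p$-adic integer $z$, let $\val z$ be its valuation and $f(z)\in\FF_p$ the residue of $z/p^{\val z}$. Put $f(0)=0$.

\begin{lem}\label{compare}
Let $\alpha,\beta$ be non-zero $p$-adic integers. The three elements $f(a\alpha-\beta)/a$ of $\FF_p$, for $a=3,4,5$, are equal if and only if $\val\beta>\val\alpha$.
\end{lem}

\begin{proof}
If $\val\beta>\val\alpha$, all three equal $f(\alpha)$. Otherwise let $\bar\alpha$ and $\bar\beta\ne0$ be the residues of $\alpha/p^{\val\beta}$ and $\beta/p^{\val\beta}$. The three elements $\bar\alpha-\bar\beta/a$ are distinct. At least two are non-zero, and those are equal to $f(a\alpha-\beta)/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The automaton.} A letter consists of
\begin{itemize}
\item a pair $(\kappa,\ell)\in\{1,2\}^2$, which never changes;
\item three words over $\FF_p$, of lengths $a\kappa-\ell\ge1$ for $a=3,4,5$;
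\item a binary word of length $\ell$, and one further bit.
\end{itemize}
Concatenating along a configuration, we get three \emph{control tapes}, a \emph{right lane} made of the binary words, and a \emph{left lane} made of the further bits. \emph{Gate} $i$ lies between sites $i-1$ and $i$. It is open if the first symbols $c_3,c_4,c_5$ of the three control words at site $i$ satisfy $c_3/3=c_4/4=c_5/5$, and closed otherwise.

The map $F$ is the composition of two bijections. First, at each closed gate $i$, exchange the last right-lane bit of site $i-1$ with the left-lane bit of site $i$. Then move the right lane one place to the right, and the left lane and the control tapes one place to the left. This is a reversible automaton of radius $1$. Bits pass through open gates and turn back at closed ones. If gate $i$ is closed, then $F(x)$ on $[i,\infty)$ depends only on $x$ on $[i,\infty)$.

\smallskip\noindent
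\emph{The measure.} Take the pairs $(\kappa_i,\ell_i)$ independent and uniform. Independently, take two $p$-adic integers $\alpha_0,\beta_0$ with the product Haar measure. Define $\alpha_i,\beta_i$ for all $i\in\ZZ$ by
\[
\alpha_{i+1}=\alpha_i+\kappa_i,\qquad\beta_{i+1}=\beta_i+\ell_i .
\]
On control tape $a$ at site $i$, write the symbols $f(a\alpha_i-\beta_i+j)$ for $0\le j<a\kappa_i-\ell_i$. Fill both lanes with independent fair bits. Let $\mu$ be the law of this configuration.

Each control tape lists $f$ at consecutive arguments. So $F$ replaces every $\beta_i$ by $\beta_i-1$, and permutes the bits in a way which depends only on the other data. Hence $\mu$ is $F$-invariant. With $\alpha_i,\beta_i$ reduced modulo $p^k$, the data $(\alpha_i,\beta_i,\kappa_i,\ell_i)$ and the bits at site $i$ form a stationary finite Markov chain. It is mixing, because the differences of the steps $(\kappa,\ell)$ generate $\ZZ^2$. The system $(\sigma,\mu)$ is a factor of the increasing limit of these chains, so it is isomorphic to a Bernoulli shift.

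Call step $t$ the passage from time $t$ to time $t+1$. By Lemma \ref{compare}, almost surely,
\begin{equation}\label{gate}
\text{gate $i$ is open at step $t$}\iff\val(\beta_i-t)>\val\alpha_i .
\end{equation}
Let $S_k$ be the least $s\ge0$ such that $p^k$ divides $\alpha_{-s}$. It is independent of all the $\beta_i$ and $\ell_i$, and $\Pr(S_k<j)\le j/p^k$ for integers $j\ge0$. The sequence $\alpha_{-s}$ decreases by steps of $1$ or $2$, so it hits each successive multiple of $p^k$ with conditional probability at least $1/2$. It follows that
\[
\mathbb E\,S_k\le2p^k,\qquad\Pr(S_k\le\epsilon p^k)\ge\epsilon/2\quad(0<\epsilon<1).
\]

\smallskip\noindent
\emph{Slow times.} By \eqref{gate}, gate $-S_k$ can be open at step $t$ only if $p^{k+1}$ divides $\beta_{-S_k}-t$. Given $S_k$, it therefore stays closed during the first $n$ steps with probability at least $1-n/p^{k+1}$. In that case $I_n^+\le S_k$. Since always $I_n^+\le n$,
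\[
\frac{I^+_{n;\mu}}n\le\frac{2p^k}n+\frac n{p^{k+1}} .
\]
For $n=\lfloor p^{k+1/2}\rfloor$, the right side tends to $3/\sqrt p<1/12$.

For $n=p^k$, the same argument shows that $I_n^+\le\epsilon n$ with probability at least $(1-1/p)\epsilon/2$. So this happens for infinitely many $k$ with positive probability. By Lemma \ref{basic}(c), $\liminf I_n^+/n=0$ almost everywhere.

\smallskip\noindent
\emph{Fast times.} Let $n=p^k$, and let $\tau\in\{0,\dots,n-1\}$ be the residue of $\beta_0$ modulo $p^k$. It is uniform and independent of $S_k$. Consider the bit which, at time $0$, occupies the $(\tau+1)$-th place of the right lane to the left of gate $0$. It lies at a site $-j$ with $(\tau+1)/2\le j\le\tau+1$. Unless it is turned back earlier, it meets gate $-i$, for $0\le i<j$, at step
\[
t=\tau-(\ell_{-1}+\dots+\ell_{-i}).
\]
At this step $\beta_{-i}-t=\beta_0-\tau$ is divisible by $p^k$. If $S_k>\tau$, all these gates are open by \eqref{gate}, and the bit is at site $0$ at time $\tau+1$. Flipping it in the initial configuration shows that
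\[
I_n^+\ge I^+_{\tau+1}\ge j\ge(\tau+1)/2\qquad\text{whenever }S_k>\tau .
\]
Therefore
\[
\frac{I^+_{n;\mu}}n\ge\frac1n\sum_{t=1}^n\frac t{2n}\Big(1-\frac tn\Big)\longrightarrow\frac1{12}\qquad(k\to\infty).
\]
Finally, the event $\{n/4\le\tau<n/2,\ S_k>\tau\}$ has probability bounded below as $k\to\infty$. By Lemma \ref{basic}(c) again, $\limsup I_n^+/n\ge1/2$ almost everywhere.
\end{proof}

\noindent{\bf Question.} Let $F$ be an onto automaton of a full shift and $\mu$ the uniform measure. Does $I^+_{n;\mu}/n$ converge when $\gamma^+>0$? By Theorem \ref{main}(i), it converges to $\gamma^+$ exactly when the probabilities in Theorem \ref{main}(ii) tend to $1$. We have shown only that they stay away from $0$.

\end{document}
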